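\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hess}{Hess}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{On the maximal number of godrons on the graph of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss map of the graph of a real polynomial of degree $d$ in two
variables has at most $(d-2)(5d-12)$ cusps, also called godrons or
special parabolic points. We prove that this bound is asymptotically
sharp: patchworking along Farey sectors produces polynomials with
$5d^2-O(d^{5/3})$ godrons. As a consequence, a smooth real surface of
degree $d$ in $\RR P^3$ can have $5d^3-O(d^{8/3})$ real godrons.
\end{abstract}

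\maketitle

\section{Introduction}

The parabolic points of a smooth hypersurface are the critical points
of its Gauss map. For a generic plane curve, or a generic surface in
$3$-space, the most degenerate parabolic points are isolated, and
classical formulas count them over $\CC$. The subject of this note is
how many of them can be real.

For a plane curve of degree $d$, these points are the $3d(d-2)$ flexes.
By a theorem of Klein \cite{Kle}, at most one third of them are real,
and this proportion is attained. Brugall\'e and L\'opez de Medrano
\cite{BL} showed that Viro's patchworking \cite{Vir} is a systematic
source of extremal curves.

On a surface, the parabolic points form a curve. A \emph{godron} is a
point of this curve where the asymptotic direction is unique and is
tangent to the curve. A godron is \emph{transversal} if the parabolic
curve is smooth there and the tangency is simple, that is, if the Gauss
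map has a Whitney cusp. Transversal godrons survive small perturbations
of the surface, and they correspond to the swallowtails of the dual
surface. A generic surface of degree $d\ge 3$ in $\CC P^3$ has
$2d(d-2)(11d-24)$ godrons \cite{Sal,Kul}. The maximal number of real
ones is unknown. This question is the enumerative companion of Arnold's
problems \cite[2001-1, 2001-2]{Arn} on the number of components of the
parabolic curve (see \cite{GO,ACG}).

As with Arnold's problems, most of the work concerns the graph
$Z=Q(X,Y)$ of a real polynomial of degree $d$. We identify this graph
with $\RR^2$ and speak of the godrons of $Q$. The transversal ones are
the cusps of the gradient map $\nabla Q:\RR^2\to\RR^2$.
Hern\'andez-Mart\'inez, Ortiz-Rodr\'iguez and S\'anchez-Bringas
\cite{HOS} obtained the upper bound
$$(d-2)(5d-12)$$
for their number. In the other direction, Ortiz-Rodr\'iguez \cite{Ort}
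found $d(d-2)$ godrons on products of affine functions. Bertrand and
Brugall\'e \cite{BB} then observed that Hessian curves can be
patchworked. Building on this idea, Aroca, Camacho-Calder\'on and
G\'omez-Morales \cite{ACG} constructed polynomials with $(d-4)(2d-9)$
godrons. To our knowledge this is the best asymptotic lower bound so
far, which leaves the leading coefficient between $2$ and $5$.

We determine this coefficient. In contrast with the flexes of a plane
curve, almost all the complex godrons of a polynomial can be real.

\begin{thm}\label{main}
There is a constant $K$ with the following property. For every
$d\ge 3$, some real polynomial $Q_d(X,Y)$ of degree $d$ has at least
$5d^2-Kd^{5/3}$ transversal godrons in $\RR^2$. Hence the maximal number
$G(d)$ of transversal godrons of a real polynomial of degree $d$
satisfies
$$\lim_{d\to\infty}\frac{G(d)}{d^2}=5 .$$
\end{thm}

The property of $Q_d$ is open, so $Q_d$ may be taken generic. The gluing
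principle we use is that of \cite{BB,ACG}, and we reprove the case we
need in section \ref{glue}. What is new is the choice of the pieces,
made in section \ref{construction}. A primitive triangulation of the
Newton triangle has $d^2$ cells, and nearly every one of them has to
contribute five godrons. We show that this happens for thin triangles
pointing towards the origin, provided they are neither too short nor too
long. We then use Farey sequences to fill most of the Newton triangle
with such triangles.

\begin{cor}\label{surfaces}
For every $d\ge 3$, some smooth real algebraic surface of degree $d$ in
$\RR P^3$ has at least $5d^3-Kd^{8/3}$ real transversal godrons.
\end{cor}

\begin{proof}
We use Ortiz-Rodr\'iguez's device \cite[Theorem 5]{Ort}. Let $R(Z)$ be a
polynomial of degree $d$ with simple real roots $z_1,\dots,z_d$, and
consider the surface $R(Z)=tQ_d(X,Y)$. Fix a disc containing the
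transversal godrons of $Q_d$ in its interior. For small $t\neq0$, the
surface contains $d$ disjoint graphs $Z=z_k+tf_{k,t}(X,Y)$ over this
disc, and $f_{k,t}$ tends to $Q_d/R'(z_k)$ with all its derivatives as
$t\to0$. Each graph therefore has at least as many transversal godrons
as $Q_d$. A small change of the coefficients keeps them and makes the
projective surface smooth.
\end{proof}

Unlike the theorem, the corollary is not known to be sharp: for
projective surfaces, the leading coefficient remains between $5$
and $22$.

\section{Gluing of godrons}\label{glue}

A point $z\in\RR^2$ is a godron of $Q$ if $d^2Q_z\ne0$ and there is a
direction $[w]\in\RR P^1$ such that
\begin{equation}\label{system}
d^2Q_z(w,\cdot)=0,\qquad d^3Q_z(w,w,w)=0 .
\end{equation}
This direction is then unique. We regard \eqref{system} as a system of
three equations in $(z,[w])\in\RR^2\times\RR P^1$.

A godron is transversal exactly when it gives a simple solution of
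\eqref{system}. To see this, choose linear coordinates in which
$w=(1,0)$. At $z$ we have $Q_{XX}=Q_{XY}=Q_{XXX}=0$ and $Q_{YY}\ne0$,
and the Jacobian of the system is
$$\det\begin{pmatrix}
0&Q_{XXY}&0\\
Q_{XXY}&Q_{XYY}&Q_{YY}\\
Q_{XXXX}&Q_{XXXY}&3Q_{XXY}
\end{pmatrix}
=Q_{XXY}\,\bigl(Q_{YY}Q_{XXXX}-3Q_{XXY}^2\bigr).$$
On the other hand, the gradient of $\Hess(Q)=Q_{XX}Q_{YY}-Q_{XY}^2$ at
$z$ is $(0,Q_{YY}Q_{XXY})$. Its second derivative along the field
$Q_{YY}\partial_X-Q_{XY}\partial_Y$, which gives the asymptotic
direction on the parabolic curve, is
$Q_{YY}^2(Q_{YY}Q_{XXXX}-3Q_{XXY}^2)$. So the two factors of the
Jacobian express the smoothness of the curve and the simplicity of the
tangency.

This also gives a quick proof of the upper bound of \cite{HOS} for
$G(d)$. On $\CC P^2\times\CC P^1$, the equations \eqref{system} have
bidegrees $(d-2,1)$, $(d-2,1)$ and $(d-3,3)$. By B\'ezout's theorem, the
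number of isolated solutions is at most
$$3(d-2)^2+2(d-2)(d-3)=(d-2)(5d-12).$$

We write exponents as $p=(x,y)$, and we put $|p|=|x|+|y|$ and
$z^p=X^xY^y$. Let $\Delta_d$ be the set of $p\in\ZZ_{\ge0}^2$ with
$|p|\le d$. A lattice triangle $T$ is \emph{primitive} if its area is
$1/2$. If $p_0,p_1,p_2$ are its vertices, we set
$$Q_T=z^{p_0}+z^{p_1}+z^{p_2}.$$
Let $E\subset\ZZ^2$ be finite. A family $\mathcal T$ of primitive
triangles with vertices in $E$ is \emph{convex in $E$} if there is a
function $\nu:E\to\RR$ such that, for each $T\in\mathcal T$, the affine
function which agrees with $\nu$ at the vertices of $T$ is strictly
smaller than $\nu$ on the rest of $E$. The triangles are not required to
cover the convex hull of $E$.

The next statement is a version of the main theorem of \cite{ACG}.

\begin{prop}\label{patch}
Let $\mathcal T$ be convex in $\Delta_d$. Suppose that each $Q_T$ with
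$T\in\mathcal T$ has $n_T$ transversal godrons in $(\RR^*)^2$. Then, for
small $t>0$, the polynomial $P_t=\sum_{p\in\Delta_d}t^{\nu(p)}z^p$ has
at least $\sum n_T$ transversal godrons.
\end{prop}

\begin{proof}
Let $\xi x+\eta y+\zeta$ be the affine function attached to $T$. The
polynomial $t^{-\zeta}P_t(t^{-\xi}X,t^{-\eta}Y)$ tends to $Q_T$ as
$t\to0$. Simple solutions of \eqref{system} persist under perturbation,
and they are preserved by linear changes of coordinates and by scaling
the polynomial. So each transversal godron $(X_0,Y_0)\in(\RR^*)^2$ of
$Q_T$ gives a transversal godron of $P_t$ of the form
$$\bigl(t^{-\xi}(X_0+o(1)),\ t^{-\eta}(Y_0+o(1))\bigr).$$
The vertices of $T$ are the points where $\nu-\xi x-\eta y$ is minimal,
so different triangles have different pairs $(\xi,\eta)$. Hence all
these godrons are distinct for small $t$.
\end{proof}

\section{Construction}\label{construction}

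We begin by reducing the count of the godrons of $Q_T$ to the count of
the real roots of a binary quintic. At a point $(X,Y)\in(\RR^*)^2$, write
a tangent vector as $w=(\alpha X,\beta Y)$, and put $v=(\alpha,\beta)$.
To an exponent $p=(x,y)$ we attach the following forms in $v$:
$$L=x\alpha+y\beta,\qquad S=x\alpha^2+y\beta^2,\qquad q=L^2-S,\qquad
\pi=L(L-\alpha)(L-\beta),$$
$$A=x(L-\alpha),\qquad B=y(L-\beta),\qquad
C=L^3-3LS+2(x\alpha^3+y\beta^3).$$
The second and third derivatives of $z^p$ in the direction $w$ are
$qz^p$ and $Cz^p$, and we have $2A=\partial q/\partial\alpha$ and
$2B=\partial q/\partial\beta$. The quadratic form
\begin{equation}\label{form}
q=x(x-1)\alpha^2+2xy\,\alpha\beta+y(y-1)\beta^2
\end{equation}
has determinant $xy(1-x-y)$, so it is nondegenerate and indefinite when
$x,y\ge1$.

An index $i\in\{0,1,2\}$ will refer to the vertex $p_i=(x_i,y_i)$ of
$T$, and $\det(f_i,g_i,h_i)$ will denote the $3\times3$ determinant
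whose $i$-th row is $(f_i,g_i,h_i)$. The quintic of $T$ is
$$\Phi_T(v)=\det(A_i,B_i,C_i).$$
From $x\alpha^3+y\beta^3=(\alpha+\beta)S-\alpha\beta L$ we get
\begin{align*}
\alpha A+\beta B&=q,\\
\alpha^2A+\beta^2B&=(\alpha+\beta)q-Lq+\pi,\\
C&=-2(\alpha+\beta)q+3Lq-2\pi .
\end{align*}
Thus $(q,Lq,\pi)$ is the image of $(A,B,C)$ under a linear map which
depends only on $v$ and has determinant $\alpha\beta(\alpha-\beta)$. In
particular
\begin{equation}\label{key}
\alpha\beta(\alpha-\beta)\,\Phi_T(v)=\det(q_i,\,L_iq_i,\,\pi_i).
\end{equation}

Let $\Omega=\{(0,0),(1,0),(0,1)\}$. We call $T$ \emph{generic} if
\begin{itemize}
\item[(G1)] the forms $q_0,q_1,q_2$ are linearly independent;
\item[(G2)] no two of them have a common root in $\CC P^1$;
\item[(G3)] no line spanned by a side of $T$ meets $\Omega$.
\end{itemize}

\begin{lemma}\label{quintic}
Let $T$ be a generic primitive triangle whose vertices have positive
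coordinates. If $\Phi_T$ has five distinct roots in $\RR P^1$, all with
$\alpha\beta<0$, then $Q_T$ has five transversal godrons in
$(\RR^*)^2$.
\end{lemma}

\begin{proof}
Put $u_i=z^{p_i}$. Since $T$ is primitive, $z\mapsto[u_0:u_1:u_2]$ is a
diffeomorphism from $(\RR^*)^2$ onto $\{u_0u_1u_2\ne0\}\subset\RR P^2$.
In the coordinates $([u],[v])$, the system \eqref{system} reads
$$\sum u_iA_i=\sum u_iB_i=\sum u_iC_i=0 .$$
By (G1), the second differential $\sum u_iq_i$ never vanishes. Moreover,
the vectors $(A_i)$ and $(B_i)$ of $\RR^3$ are independent for every
$v\ne0$. Otherwise $v$ and some $v'\ne0$ would be orthogonal for each
$q_i$, hence for every quadratic form, which is absurd.

So the first two equations cut out transversally a curve in
$\RR P^2\times\RR P^1$. It is parametrized by $[v]$, with $u$ the cross
product of $(A_i)$ and $(B_i)$. On this curve the third equation is
$\Phi_T(v)=0$. Five distinct roots of a quintic are simple, so we obtain
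five simple solutions. A godron has a single asymptotic direction, so it
only remains to check that $u_0u_1u_2\ne0$ at each solution.

Suppose for instance that $u_0=0$. The vectors $(A_i,B_i,C_i)$ for
$i=1,2$ are then dependent, and they are nonzero because the forms $q_i$
are nondegenerate. As $\alpha\beta(\alpha-\beta)\ne0$, the two vectors
$(q_i,L_iq_i,\pi_i)$ are also nonzero and proportional. By (G2), neither
$q_1$ nor $q_2$ vanishes at $v$. Hence $L_1=L_2$ and
$\pi_1/q_1=\pi_2/q_2$.

The linear form $p\mapsto x\alpha+y\beta$ takes the values
$0,\alpha,\beta$ on $\Omega$, so (G3) gives $\pi_1=\pi_2\ne0$. Therefore
$q_1=q_2$, and so $S_1=S_2$. But the linear map $p\mapsto(L,S)$ has
determinant $\alpha\beta(\beta-\alpha)\neq 0$, which gives the
contradiction $p_1=p_2$.
\end{proof}

Formula \eqref{key} suggests where to look for good triangles. For an
infinitesimal triangle located at $p$, it shows that $\Phi_T$ is
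proportional to $\pi q$, a product of five real linear factors. A
lattice triangle is not infinitesimal, and three of these factors are
very close to each other when $p$ is large. The following condition
ensures that they stay real.

We call a primitive triangle \emph{$\varepsilon$-radial} if it has a
vertex $p_0=(x,y)$ with $x,y>0$ such that, for $i=1,2$,
\begin{equation}\label{radial}
|p_i-p_0|\le\varepsilon\,(x+y)^{2/3}
\qquad\text{and}\qquad
|\det(p_0,p_i)|\le\varepsilon\,\min(x,y)^{2/3}.
\end{equation}

\begin{lemma}\label{pieces}
There exists $\varepsilon>0$ such that, for every generic
$\varepsilon$-radial triangle $T$, the polynomial $Q_T$ has five
transversal godrons in $(\RR^*)^2$.
\end{lemma}

\begin{proof}
In this proof all implied constants are absolute, and $\varepsilon$ is
small compared with them. Exchanging $X$ and $Y$ if needed, we assume
$x\le y$. Exchanging $p_1$ and $p_2$ if needed, we assume
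$\det(1,x_i,y_i)=1$.

One of the integers $\det(p_0,p_i)$ is nonzero, so
$x\ge\varepsilon^{-3/2}$. From \eqref{radial} we get
\begin{equation}\label{small}
\frac{x_i}{x}-\frac{y_i}{y}=O(\varepsilon x^{-1/3}y^{-1}),\quad
\frac{y_i}{y}-1=O(\varepsilon y^{-1/3}),\quad
\frac{x_i}{x}-1=O(\varepsilon y^{-1/3}),
\end{equation}
where the third estimate follows from the other two. In particular all
the vertices have positive coordinates. We now find the sign of $\Phi_T$
in six directions of the quadrant $\alpha\ge0\ge\beta$.

\smallskip
\emph{The two boundary directions.} By the definition of $\Phi_T$,
$$\Phi_T(1,0)=x_0x_1x_2\,\det\bigl(x_i-1,\ y_i,\ (x_i-1)^2\bigr).$$
Substitute $(x_i-1)^2=2(x-1)(x_i-1)-(x-1)^2+(x_i-x)^2$ in the last
column. The determinant becomes
$$-(x-1)^2+\det\bigl(x_i-1,\ y_i,\ (x_i-x)^2\bigr).$$
In this new determinant, the last column has a zero in row $0$, and its
other entries are $O(\varepsilon^2x^2y^{-2/3})$. Their cofactors have
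the form $\pm(\det(p_0,p_j)-(y_j-y))$, which is
$O(\varepsilon y^{2/3})$. So the new determinant is
$O(\varepsilon^3x^2)$, and $\Phi_T(1,0)<0$. In the same way,
$$\Phi_T(0,1)=y_0y_1y_2\,\det\bigl(x_i,\ y_i-1,\ (y_i-1)^2\bigr)
=y_0y_1y_2\bigl(-(y-1)^2+O(\varepsilon^3y^2)\bigr).$$
Since $\Phi_T$ is odd, this gives $\Phi_T(0,-1)>0$.

\smallskip
\emph{Four directions almost orthogonal to $p_0$.} Take
$$v=(\alpha,\beta)=\Bigl(\frac{1+s}{x},\,-\frac1y\Bigr),
\qquad
s=-\frac2y,\ \ -\frac1{2y},\ \ \frac1{2x},\ \ \frac2x .$$
Then $L_0=s$. In the four cases, $\pi_0=s(s-\alpha)(s-\beta)$ has the
signs $-,+,-,+$, and each of its three factors has absolute value at
least $|s|/3$. We claim that $\Phi_T(v)$ has the sign of $\pi_0$.

Put $r=\varepsilon(|s|xy)^{-1/3}$. Since $\frac1{2y}\le|s|\le\frac2x$,
we have
$$r=O(\varepsilon),\qquad \varepsilon y^{-1/3}=O(r),\qquad
\varepsilon x^{-1/3}y^{-1}=O(r|s|).$$
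Hence \eqref{small} gives
$$\delta_i:=L_i-s
=s\Bigl(\frac{x_i}{x}-1\Bigr)+\Bigl(\frac{x_i}{x}-\frac{y_i}{y}\Bigr)
=O(r|s|),\qquad S_i-S_0=O(rS_0).$$
Next, $S_0=(1+s)\alpha-\beta$ lies between $\frac1{2x}$ and
$2(\alpha-\beta)$, while $s^2\le4/x^2\le S_0/2$. So $q_0=s^2-S_0$ lies
between $-S_0$ and $-S_0/2$, and $s^2\le|q_0|$. It follows that
\begin{align*}
\frac{q_i}{q_0}&=1+\frac{2s\delta_i}{q_0}-\frac{S_i-S_0}{q_0}+O(r^2),\\
\frac{\pi_i}{\pi_0}&=\Bigl(1+\frac{\delta_i}{s}\Bigr)
\Bigl(1+\frac{\delta_i}{s-\alpha}\Bigr)
\Bigl(1+\frac{\delta_i}{s-\beta}\Bigr),
\end{align*}
where all five fractions on the right are $O(r)$. In particular the
three numbers $q_i$ are negative. Dividing, we find a number $c$
independent of $i$ such that
$$\frac{\pi_i}{q_i}=\frac{\pi_0}{q_0}
\Bigl(1+c\,\delta_i+\frac{S_i-S_0}{q_0}+O(r^2)\Bigr).$$
We have $\det(1,\delta_i,S_i)=\det(1,L_i,S_i)=\alpha\beta(\beta-\alpha)$,
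and therefore
$$\det\Bigl(1,L_i,\frac{\pi_i}{q_i}\Bigr)
=\det\Bigl(1,\delta_i,\frac{\pi_i}{q_i}\Bigr)
=\frac{\pi_0}{q_0}
\Bigl(\frac{\alpha\beta(\beta-\alpha)}{q_0}+O(r^3|s|)\Bigr).$$
The first term in the last bracket has absolute value at least
$\frac{|\alpha\beta|}2\ge\frac1{4xy}$, whereas
$r^3|s|=\frac{\varepsilon^3}{xy}$. By \eqref{key},
$$\Phi_T(v)=-\frac{q_1q_2}{q_0}\,\pi_0\,\bigl(1+O(\varepsilon^3)\bigr),$$
which proves the claim.

\smallskip
As $v$ turns from $(0,-1)$ to $(1,0)$, the quintic $\Phi_T$ thus takes
the signs $+,-,+,-,+,-$. It has five distinct roots with
$\alpha\beta<0$, and Lemma \ref{quintic} applies.
\end{proof}

The next lemma will show that few triangles fail to be generic.

\begin{lemma}\label{translates}
Let $T$ be a lattice triangle with a side of finite positive slope. There
is a nonzero polynomial on $\RR^2$, of degree bounded independently of
$T$, which vanishes at every $p$ such that $p+T$ is not generic.
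\end{lemma}

\begin{proof}
Conditions (G1), (G2) and (G3) make sense for real translates of $T$.
They ask respectively that one determinant, three resultants and nine
affine functions of $p$ do not vanish. All of these are polynomials of
bounded degree in $p$, and it suffices to show that none is identically
zero. This is clear for (G3).

The three coefficients in \eqref{form} span the equations of the conics
through $\Omega$. So (G1) fails exactly when $\Omega$ and the three
vertices lie on a conic. Translate $T$ so that its side of positive
slope lies on a line $\ell$ through $(0,0)$, in general position along
$\ell$. A conic through the six points meets $\ell$ three times, hence
contains $\ell$. The third vertex must then be collinear with $(1,0)$
and $(0,1)$, which is not the case in general position.

For (G2), let $e=(e_1,e_2)\ne0$ be the difference of two vertices. We
need one point $p$ for which the forms \eqref{form} attached to $p$ and
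$p+e$ have no common root. For $p=(2,0)$, $(0,2)$ and $(2,-1)$, the
first form is $2\alpha^2$, $2\beta^2$ and $2(\alpha-\beta)^2$. At the
respective roots $(0,1)$, $(1,0)$ and $(1,1)$, the second form takes the
values
$$e_2(e_2-1),\qquad e_1(e_1-1),\qquad (e_1+e_2)(e_1+e_2+1).$$
These three numbers vanish simultaneously only if $e=0$.
\end{proof}

From now on $\varepsilon$ is fixed as in Lemma \ref{pieces}, and implied
constants may depend on it. For an integer $N\ge1$, let
$$E_N=\{p\in\ZZ_{\ge0}^2 \mid N/2<|p|\le N\}.$$

\begin{lemma}\label{farey}
There is a family of $\frac34N^2-O(N^{5/3})$ generic
$\varepsilon$-radial triangles which is convex in $E_N$.
\end{lemma}

\begin{proof}
Put $H=\lfloor\varepsilon(N/2)^{2/3}\rfloor$. We may assume that $N$ is
large, so that $2\le H\le N/4$. Let $F$ be the set of primitive vectors
$a\in\ZZ_{\ge0}^2$ with $|a|\le H$, ordered by slope. The numbers
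$a_2/|a|$ form the Farey sequence of order $H$. Hence two consecutive
vectors $a,b$ of $F$ satisfy
$$\det(a,b)=1\qquad\text{and}\qquad|a|+|b|>H$$
(see \cite[Theorems 28 and 30]{HW}). The vectors of $F$ cut the positive
quadrant into sectors. The lattice points of the sector spanned by $a$
and $b$ are the points $p=ma+nb$ with integers $m,n\ge0$. We tile this
sector with the primitive triangles
$$\{p,\ p+a,\ p+b\}\quad(m,n\ge0),\qquad
\{p,\ p-a,\ p-b\}\quad(m,n\ge1).$$

Let $\mathcal T$ be the family of those triangles, from all the sectors,
whose vertices lie in $E_N$. The norm $|\cdot|$ varies by at most $H$ on
each triangle, so $\mathcal T$ covers the part of the quadrant where
$N/2+H<|p|\le N-H$. Thus $\mathcal T$ has $\frac34N^2-O(NH)$ members,
and $NH=O(N^{5/3})$. We show that $\mathcal T$ is convex and that only
$O(N^{5/3})$ of its members have to be discarded.

\smallskip
\emph{Convexity.} On each sector put $\chi(ma+nb)=m^2+mn+n^2$. These
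definitions agree on the common rays. Inside a sector, $\chi$ is the
square of a Euclidean norm for which our triangles are equilateral. The
circumscribed disc of such a triangle contains no lattice point other
than the vertices. So the affine function interpolating $\chi$ at these
vertices is smaller than $\chi$ at all the other lattice points of the
sector.

The function $\psi(p)=\sum_{c\in F}|\det(c,p)|$ agrees with a linear
function on each closed sector, and is strictly larger than that
function on the rest of the quadrant. So $\nu=M\psi+\chi$, for large
$M$, shows that $\mathcal T$ is convex in $E_N$.

\smallskip
\emph{Triangles which are not generic.} Since $H\ge2$, one of the two
vectors $a,b$ has finite positive slope. In a given sector, the
triangles are translates of two fixed ones, indexed by pairs with
$0\le m\le N/|a|$ and $0\le n\le N/|b|$. A nonzero polynomial of bounded
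degree has $O(N/|a|+N/|b|)$ integer zeros in this rectangle. There are
at most $h+1$ vectors of norm $h$ in $F$. By Lemma \ref{translates}, the
total number of nongeneric triangles is therefore
$$O\Bigl(\sum_{a\in F}\frac N{|a|}\Bigr)=O(NH)=O(N^{5/3}).$$

\smallskip
\emph{Triangles which are not $\varepsilon$-radial.} We test
\eqref{radial} with $p_0=p=ma+nb=(x,y)$. The first inequality holds by
the choice of $H$. The two determinants have absolute values $m$ and
$n$, so the triangle is $\varepsilon$-radial as soon as
$$\max(m,n)^3\le\varepsilon^3\min(x,y)^2 .$$
Suppose that this fails. The roles of $a$ and $b$ being symmetric, assume
$m\ge n$, so that $m\ge1$. Put $h=|a|$ and $\mu=\min(a_1,a_2)$. From
$m|a|+n|b|\le N$ and $|a|+|b|>H$ we get
$$m\le N/h\qquad\text{and}\qquad n\le N/H .$$
So each vector $a$ accounts for $O(N^2/(hH))$ such triangles. Moreover
$\min(x,y)\ge m\mu$, and thus
$$\mu^2<\varepsilon^{-3}m\le\varepsilon^{-3}N/h .$$
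The number of vectors $a\in F$ of norm $h$ satisfying this inequality is
$O(\min(h,\sqrt{N/h}))$. The number of triangles to be discarded is
therefore
$$O\Bigl(\frac{N^2}H\sum_{h\ge1}\min\bigl(1,\,N^{1/2}h^{-3/2}\bigr)\Bigr)
=O\Bigl(\frac{N^{7/3}}H\Bigr)=O(N^{5/3}),$$
as one sees by splitting the sum at $h=N^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $d_0=d$ and $d_{k+1}=\lfloor d_k/2\rfloor$, and let $l$ be the first
index with $d_l=0$. The sets $E_{d_0},\dots,E_{d_{l-1}}$ form a partition
of $\Delta_d\setminus\{0\}$. Let $\mathcal T$ be the union of the
families given by Lemma \ref{farey} for these sets. Its cardinality is
$$\sum_{k=0}^{l-1}\bigl(d_k^2-d_{k+1}^2-O(d_k^{5/3})\bigr)
=d^2-O(d^{5/3}).$$

Choose a function $\nu$ on $\Delta_d$ whose restriction to each
$E_{d_k}$ shows the convexity of the corresponding family. The function
$$\varphi(p)=\sum_{k=1}^{l}\max\bigl(0,\ |p|-d_k-\tfrac12\bigr)$$
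agrees with an affine function on each $E_{d_k}$, and is strictly larger
than that function on the rest of $\Delta_d$. So $M\varphi+\nu$, for
large $M$, shows that $\mathcal T$ is convex in $\Delta_d$.

By Lemma \ref{pieces}, each $Q_T$ with $T\in\mathcal T$ has five
transversal godrons in $(\RR^*)^2$. Proposition \ref{patch} now yields a
polynomial of degree $d$ with at least $5d^2-O(d^{5/3})$ transversal
godrons. Together with the inequality $G(d)\le(d-2)(5d-12)$, this proves
the theorem.
\end{proof}

\end{document}
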